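\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\def\re{{\mathbb R}}
\def\e{\varepsilon}
\def\bF{{\bf F}}
\def\bA{{\bf A}}
\def\bS{{\bf S}}
\def\bT{{\bf T}}
\def\f{{\bf f}}
\def\cK{{\mathcal K}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Solutions of the Yamabe equation]{Exponentially many solutions of the Yamabe equation on Riemannian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M^n,g)$ be a closed Riemannian manifold, $n\geq 3$, and let $(N,h)$ be a closed manifold of constant positive scalar curvature. We show that for every small $\delta$ the conformal class of $g+\delta h$ contains at least $\exp(\delta^{-n/2}|\log\delta|^{-C})$ pairwise non-homothetic metrics of constant scalar curvature. Nothing is assumed about $g$. The conformal factors are functions on $M$ which are uniformly separated from each other, and no such family has more than $\exp(C\delta^{-n/2})$ members.
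\end{abstract}

\maketitle

\section{Introduction}

On a closed Riemannian manifold of dimension $k\geq3$ with scalar curvature ${\bf s}$, multiplying the metric by $u^{p_k-2}$ produces a metric of constant scalar curvature $c$ exactly when $u>0$ solves the {\it Yamabe equation}
$$-a_k\Delta u+{\bf s}\,u=c\,u^{p_k-1},\qquad a_k=\frac{4(k-1)}{k-2},\quad p_k=\frac{2k}{k-2}.$$
A solution always exists, and it is unique up to scaling if $c\leq0$. When $c>0$ one would like to know how many solutions there are.

We study this question for the products $(M^n\times N^m,g+\delta h)$, where $h$ has constant positive scalar curvature and $\delta$ is small. All manifolds will be connected. If ${\bf s}_g$ is constant one can bifurcate from the constant solution. This was done locally by L. L. de Lima, P. Piccione and M. Zedda \cite{LPZ}. For the round sphere it was done globally by Q. Jin, Y. Li and H. Xu \cite{JLX} and by G. Henry and J. Petean \cite{HP}, and there the number of solutions tends to infinity as $\delta\to0$.

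For an arbitrary metric $g$, J. Petean \cite{Petean} proved that there are at least $Cat(M)+1$ solutions, where $Cat$ is the Lusternik-Schnirelmann category. J. D\'avila and I. Munive \cite{DM} bounded the number of solutions below by a sum of Betti numbers of $M$, for generic $g$ and provided a dimensional constant is not zero. For each fixed number of peaks, C. Rey and J. M. Ruiz \cite{RR} constructed solutions whose peaks cluster at an isolated extremum of ${\bf s}_g$, following \cite{DMP}. J. M. Ruiz and A. V\'azquez Ju\'arez \cite{RV} did the same at isolated stable critical points of a curvature function of higher order. These last results give an unbounded number of solutions, but under hypotheses on $g$ and with no rate. We prove:

\begin{Theorem}\label{main}
Let $(M^n,g)$ be a closed Riemannian manifold with $n\geq3$ and let $(N,h)$ be a closed Riemannian manifold of constant positive scalar curvature. There are $C=C(n)$ and $\delta_0>0$ such that for every $\delta\in(0,\delta_0)$ the conformal class of $g+\delta h$ contains at least
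$$\exp\big(\delta^{-n/2}\,|\log\delta|^{-C}\big)$$
pairwise non-homothetic metrics of constant scalar curvature.
\end{Theorem}

For instance, for any metric on $S^3$ and $N=S^2$, the category bound gives three solutions and Theorem \ref{main} gives $\exp(\delta^{-3/2+o(1)})$.

The conformal factors will be functions on $M$. Scale $h$ so that ${\bf s}_h=a_{m+n}$ and put $\delta=\e^2$. The equation to be solved is then
\begin{equation}\label{eq}
-\e^2\Delta_gu+(1+\e^2V)u=u^{p-1},\qquad u>0,
\end{equation}
with $V={\bf s}_g/a_{m+n}$ and $p=p_{m+n}<p_n$. For this equation the bound is optimal up to the logarithm, in the following sense.

\begin{Theorem}\label{pde}
Let $n\geq3$, $2<p<p_n$, and let $V$ be a constant multiple of ${\bf s}_g$. There are $C=C(n)$ and $\theta_0,\e_0>0$ such that for $\e<\e_0$:

{\rm (i)} Equation \eqref{eq} has a family of at least $\exp(\e^{-n}|\log\e|^{-C})$ solutions such that $\|u-u'\circ\psi\|_\infty\geq\theta_0$ for any two distinct members $u,u'$ and any isometry $\psi$ of $(M,g)$.

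{\rm (ii)} For each $\theta>0$, a family of solutions of \eqref{eq} at mutual $L^\infty$ distance at least $\theta$ has at most $\exp(C_\theta\e^{-n})$ members, with $C_\theta$ independent of $\e$.
\end{Theorem}

We have not been able to remove the logarithm, nor to treat $n=2$. The hypothesis $n\geq3$ enters in Lemma \ref{generic}, where it keeps geodesic segments from crossing. Some restriction is necessary: for $M=S^1$ equation \eqref{eq} is an autonomous ODE, and up to rotation the number of solutions is of order $\e^{-1}$ \cite{Schoen}.

Our solutions have a very large number of peaks, which form chains along the edges of a fine geodesic net in $M$. The number of peaks on each edge can be chosen in two ways, independently for all edges, and this produces the exponential count.

Several ingredients come from earlier work. A Lyapunov-Schmidt reduction which is uniform in the number of peaks was developed for the Neumann problem in a Euclidean domain by F.-H. Lin, W.-M. Ni and J. Wei \cite{LNW} and by W. Ao, J. Wei and J. Zeng \cite{AWZ}; the latter obtain one solution for each number of peaks up to $c\,\e^{-n}$. Placing peaks along a balanced network, and replacing its vertices by small subnetworks, is due to W. Ao, M. Musso, F. Pacard and J. Wei \cite{AMPW}, who work with a fixed network in $\re^2$ in the spirit of N. Kapouleas \cite{Kap}. Here the net lies in an arbitrary manifold and its number of edges is $\e^{-n}$ up to logarithms. The main difficulty is to deform it with control on every single edge. We do so by joining each vertex to very many others, so that the linearized balance equations approximate a nonlocal elasticity operator of the kind introduced by S. Silling \cite{Silling}. We estimate this operator by L. Simon's scaling method \cite{Simon}.

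Section 2 fixes the notation. In Section 3 we reduce \eqref{eq} to a balance of forces between peaks. Section 4 contains the linear estimate and Section 5 the construction of the net. In Section 6 we solve the balance equations, and in Section 7 we count the solutions.

\section{Preliminaries}

\subsection{The equation on $\re^n$ and the force between two peaks}

Let $U$ be the positive, radially decreasing, decaying solution of $-\Delta U+U=U^{p-1}$ on $\re^n$. The bounded solutions of $-\Delta\phi+\phi=(p-1)U^{p-2}\phi$ are the linear combinations of the $\partial_jU$ \cite{Kwong,NT}. Put $\sigma_0=\frac12\min\{1,p-2\}$. There is $A>0$ such that the decaying radial solution $K$ of $-\Delta K+K=A\delta_0$ satisfies
\begin{equation}\label{tail}
|U-K|+|\nabla(U-K)|\leq Ce^{-(1+\sigma_0)|x|}\qquad(|x|\geq1).
\end{equation}
This follows by variation of constants in the radial equation. Let $F(s)=-AK'(s)$. As $s\to\infty$ we have $F(s)\sim c\,s^{-(n-1)/2}e^{-s}$, $F'/F\to-1$ and $F''/F\to1$. Set
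$$\lambda=|\log\e|,\qquad R=\lambda/2,\qquad R'=R-\sqrt\lambda,\qquad f=F(R),$$
and for a vector $\zeta\neq0$ define the normalized force
$$\bF(\zeta)=\frac{F(|\zeta|)}{f}\,\frac{\zeta}{|\zeta|}.$$

\subsection{Conventions and plan of the proof}

Throughout, $\e$ is sufficiently small and all estimates are uniform in the points and configurations involved. We write $O^*(a)$ for a quantity bounded by $\lambda^Ca$, with $C$ independent of $\e$. Thus $1/f=O^*(\e^{-1/2})$.

The letter $P$ denotes parallel transport along a short geodesic, to the point required by the formula. We write $\tau_{xy}\in T_xM$ for the unit vector pointing to $y$, and $\cK$ for the finite dimensional space of Killing fields of $g$. Transport around a small loop differs from the identity by at most a constant times the area it spans. We also use the following fact. Let $d=d(v,w)$ and $\eta$ be small, $|X_v|,|X_w|\leq\eta$ and $|PX_w-X_v|\leq d$. Then $x_v=\exp_vX_v$ and $x_w=\exp_wX_w$ satisfy
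\begin{equation}\label{taylor}
P\exp_{x_v}^{-1}x_w=\exp_v^{-1}w+PX_w-X_v+O(d^2\eta+d\eta^2).
\end{equation}
This is Taylor's formula along the two geodesics: the first derivative of $\exp_x^{-1}y$ is the Euclidean one up to $O(d^2)$, and the second is $O(d)$.

Let $M_\e=(M,\e^{-2}g)$. A ball of radius $O^*(1)$ in $M_\e$ is Euclidean up to errors $O^*(\e^2)$. On $M_\e$ equation \eqref{eq} reads
$$\bS(u):=-\Delta u+(1+\e^2V)u-(u^+)^{p-1}=0 .$$
A nonzero solution of this equation is positive, by the maximum principle, and smooth.

We will place peaks on $M_\e$ so that neighbors are at distance about $R$ and interact through $\bF$, while all other interactions are negligible. The peaks lie on {\it bars}, one for each edge of the net. Many bars meet at a vertex, so they cannot end at a single peak without crowding. Each vertex is therefore replaced by a closed chain of peaks, a {\it ring}, which the bars meet almost orthogonally.

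\section{Reduction to a balance of forces}

In this section we work on $M_\e$. Fix $D$ with $\lambda^3\leq D=O^*(1)$. A finite set $\xi=\{\xi_i\}$ is {\it admissible} if its points are at mutual distance at least $R'$ and every point of $M_\e$ is within distance $D$ of $\xi$. We say that $\xi_i\neq\xi_j$ are {\it linked}, and write $i\sim j$, if $d(\xi_i,\xi_j)\leq1.2R$.

Let $\chi\geq0$ be a smooth function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Put $d_i=d(\cdot,\xi_i)$, $U_i=U(d_i)\chi(d_i/\lambda^2)$, $W=\sum U_i$ and $\sigma=\sigma_0/5$.

\begin{Proposition}\label{red}
To each admissible $\xi$ one can associate, continuously, a function $u$ and vectors $\f_i\in T_{\xi_i}M_\e$ with the following properties.

{\rm (a)} $\|u-W\|_{C^1}=o(1)$, and if all $\f_i$ vanish then $u$ solves \eqref{eq}.

{\rm (b)} We have
$$\f_i=\sum_{j\sim i}\bF(\exp_{\xi_i}^{-1}\xi_j)+\sum_j\Phi_{ij}+O^*(\e^{3/2}),$$
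where $\Phi_{ij}=O^*(\e^\sigma)$, $\Phi_{ji}+P\Phi_{ij}=O^*(\e^{3/2})$, and $\Phi_{ij}=0$ if $d(\xi_i,\xi_j)>3D$.

{\rm (c)} For $Z\in\cK$ we have $|\sum_i\la\f_i,Z(\xi_i)\ra|\leq o(1)\sup|Z|\sum_i|\f_i|$.
\end{Proposition}

The antisymmetry in (b) is essential. It prevents the errors $\Phi_{ij}$ from adding up over large regions.

\begin{proof}
Let $\Theta_i(x)=\chi(2d_i(x))\exp_{\xi_i}^{-1}x$. We look for $u=W+\phi$ and $c_i\in T_{\xi_i}M_\e$ with
\begin{equation}\label{proj}
\bS(u)=\sum_i\la c_i,\Theta_i\ra,\qquad\int\phi\,\Theta_i=0\ \text{ for all }i.
\end{equation}
On $\re^n$ the matrix $\int\Theta\otimes\nabla U$ is a nonzero multiple of the identity.

Consider first the linear problem $\bS'(W)\phi=H+\sum\la c_i,\Theta_i\ra$, with the same orthogonality conditions. We claim that
$$\|\phi\|_\infty+\max|c_i|\leq C\|H\|_\infty .$$
Otherwise there are $\e\to0$ and solutions for which the left side is $1$ and $H\to0$. Around any sequence of points of $\xi$, a subsequence converges to a bounded solution of $-\Delta\phi+\phi-(p-1)U^{p-2}\phi=\la c,\Theta\ra$ on $\re^n$. Testing with $\nabla U$ gives $c=0$, and then orthogonality gives $\phi=0$. Around points whose distance to $\xi$ tends to infinity, the limit is a bounded solution of $-\Delta\phi+\phi=0$, so it also vanishes. This is a contradiction. The linear problem has Fredholm index zero, so it is uniquely solvable.

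Suppose a point is at distance $s$ from the nearest $\xi_i$. There $W'=W-U_i$ is $O^*(e^{-\max\{s,R'-s\}})$, and
$$|\bS(W)|\leq CU_i^{p-2}W'+C(W')^{p-1}+O^*(\e^2)=O^*(e^{-(1+\sigma_0)R'/2}).$$
The contraction principle in $L^\infty$ and elliptic estimates now give a unique small solution of \eqref{proj}. It depends continuously on $\xi$ and satisfies
\begin{equation}\label{phi}
\|\phi\|_{C^1}=O^*(e^{-(1+\sigma_0)R'/2}).
\end{equation}

Extend $Y\in T_{\xi_i}M_\e$ by radial parallel transport, and define $\f_i$ by
$$f\la\f_i,Y\ra=\int\la c_i,\Theta_i\ra\la Y,\nabla u\ra .$$
Then $f\,\f_i$ is obtained from $c_i$ by a matrix close to a fixed nonzero multiple of the identity. This proves (a). The flow of $Z\in\cK$ preserves the metric and $V$, so $\int\bS(u)\la Z,\nabla u\ra=0$. Since $|\nabla Z|\leq C\e\sup|Z|$ on $M_\e$, this gives (c).

For (b), let $\psi_i$ be the Lipschitz partition of unity obtained by normalizing the functions $(1+d(\cdot,\xi)-d_i)^+$. The support of $\psi_i$ lies in $B(\xi_i,D+1)$, and $\psi_i=1$ on $B(\xi_i,(R'-1)/2)$. Hence all $\nabla\psi_i$ vanish outside $\Omega=\{d(\cdot,\xi)\geq(R'-1)/2\}$. Set
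$$\bT_0(u)=\nabla u\otimes\nabla u-\tfrac12(|\nabla u|^2+u^2)\,{\rm Id},\qquad\bT(u)=\bT_0(u)+\tfrac1p(u^+)^p\,{\rm Id}.$$
Then ${\rm div}\,\bT(u)=(\Delta u-u+(u^+)^{p-1})\nabla u$. Multiply \eqref{proj} by $\psi_i\la Y,\nabla u\ra$, with $|Y|=1$, and integrate. Since $\nabla Y=O^*(\e^2)$ on the support of $\psi_i$, we get
$$f\la\f_i,Y\ra=\int_\Omega\bT(u)(\nabla\psi_i,Y)+O^*(\e^2).$$

Let $w=\sum_jK(d_j)\chi(d_j/\lambda^2)$. On $\Omega$ both $w$ and $\nabla w$ are $O^*(e^{-R'/2})$. By \eqref{tail} and \eqref{phi}, the tensor $\bT_1=\bT(u)-\bT_0(w)$ is therefore $O^*(e^{-(1+\sigma_0/2)R'})=O^*(f\e^\sigma)$ on $\Omega$. Since
$$\nabla\psi_i=\sum_j(\psi_j\nabla\psi_i-\psi_i\nabla\psi_j),$$
the contribution of $\bT_1$ to $\f_i$ is a sum of terms $\Phi_{ij}$ as in (b).

At distance at least $1$ from $\xi$ we have ${\rm div}\,\bT_0(w)=O^*(\e^2)$. So, up to $O^*(\e^2)$, the contribution of $\bT_0(w)$ is minus its flux through $\partial B(\xi_i,1)$, which we may compute in $\re^n$. There $w=K+w'$, with $\Delta w'=w'$ in the ball. The terms quadratic in $K$ or in $w'$ have zero flux. The mixed term has divergence $-A\delta_0\nabla w'$. The contribution is thus
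$$A\la\nabla w'(0),Y\ra=\sum_jF(d(\xi_i,\xi_j))\la\tau_{\xi_i\xi_j},Y\ra+O^*(\e^2),$$
where we sum over $0<d(\xi_i,\xi_j)\leq\lambda^2/2$. The terms with $j\not\sim i$ are antisymmetric and $O^*(f\e^{1/10})$, so we include them in $\Phi_{ij}$.
\end{proof}

\section{A linear estimate for vector fields}

We return to $(M,g)$. Let $r=\e L$, where $1\leq L=O^*(1)$ will be fixed in Section 6.

\subsection{Two norms}

For a bounded measurable vector field $G$ let
$$\|G\|_*=r\sup|G|+\sup s^{1-n}\Big|\int\la G,\varphi\ra\Big|.$$
The last supremum is over $r\leq s\leq{\rm diam}\,M$ and smooth fields $\varphi$ supported in a closed ball of radius $s$, with $|\varphi|\leq1$ and $|\nabla\varphi|\leq1/s$. Clearly $\|G\|_*\leq C\sup|G|$.

\begin{Lemma}\label{flux}
Suppose that $E(x,y)\in T_xM$ vanishes for $d(x,y)>20r$, and that for all $x,y$
$$r^{-n}\int|E(x,y')|\,dy'\leq\beta,\qquad|E(y,x)+PE(x,y)|\leq\beta r.$$
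Then $G(x)=r^{-n-1}\int E(x,y)\,dy$ satisfies $\|G\|_*\leq C\beta$.
\end{Lemma}

\begin{proof}
The symmetric part of $E$ contributes a field bounded by $C\beta$. If $E$ is antisymmetric, then $r|G|\leq C\beta$ and
$$\int\la G,\varphi\ra=\tfrac12r^{-n-1}\iint\la E(x,y),\varphi(x)-P\varphi(y)\ra=O(\beta s^{n-1}).\qedhere$$
\end{proof}

Call a field {\it affine at $x$} if it has the form $\ell(y)=P(b+Q\exp_x^{-1}y)$, with $b\in T_xM$ and $Q$ linear. Fix a small $s_0>0$ and define the Zygmund type norm
$$\|X\|_\#=\sup|X|+\sup_{x\in M,\ r\leq s\leq s_0}\ \frac1s\inf_{\ell\text{ affine at }x}\ \sup_{B(x,s)}|X-\ell| .$$
The slopes of the best approximations on $B(x,s)$ and $B(x,2s)$ differ by at most $C\|X\|_\#$. Hence the best approximation at scale $s$ has $C^2$ norm at most $C\log(1/s)\|X\|_\#$, and
\begin{equation}\label{mod}
|PX(y)-X(x)|\leq Cs\log(1/s)\|X\|_\#\quad\text{if }d(x,y)\leq s,\ r\leq s\leq s_0.
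\end{equation}

\subsection{The integral operator}

For a unit vector $\tau$ and $t\geq0$ let
$$\Pi_t(\tau)=\tau\otimes\tau-t({\rm Id}-\tau\otimes\tau),$$
and define the symmetric operator
$$A_tX(x)=r^{-n-1}\int_{r/2\leq d(x,y)\leq r}\Pi_t(\tau_{xy})\frac{PX(y)-X(x)}{d(x,y)}\,dy .$$
For smooth $\varphi$ we expand in normal coordinates. The first order term cancels by symmetry, up to $O(r|\nabla\varphi|)$. We obtain $|A_t\varphi|\leq C\|\varphi\|_{C^2}$ for $t\leq1$, and
\begin{equation}\label{lame}
A_t\varphi={\mathcal L}\varphi+O(t\|\varphi\|_{C^2}+r\|\varphi\|_{C^3}),
\end{equation}
where ${\mathcal L}\varphi=c_n({\rm div}(\nabla\varphi+\nabla\varphi^T)+\nabla{\rm div}\,\varphi)$ with $c_n>0$. The operator ${\mathcal L}$ is elliptic and symmetric. Integrating $\la{\mathcal L}\varphi,\varphi\ra$ by parts shows that its kernel is $\cK$.

\begin{Lemma}\label{cont}
There is $C$ such that for all small $r$ and $t\geq0$, all bounded $X$ which are $L^2$-orthogonal to $\cK$, and all $Z\in\cK$,
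$$\|X\|_\#+\sup|Z|\leq C\|A_tX-Z\|_* .$$
\end{Lemma}

\begin{proof}
If not, there are $r_k,t_k\to0$ and $X_k,Z_k$ for which the left side is $1$ and $\|A_{t_k}X_k-Z_k\|_*\to0$. We pass to subsequences freely. By \eqref{mod}, $X_k\to X$ uniformly with $X$ continuous, and $Z_k\to Z$. By \eqref{lame}, ${\mathcal L}X=Z$ weakly. Pairing with $Z$ gives $Z=0$. Then $X\in\cK$, so $X=0$.

Consequently there are $x_k$ and $s_k\geq r_k$ such that the best affine approximation $\ell_k$ to $X_k$ on $B(x_k,s_k)$ has error at least $s_k/2$. Since $\sup|X_k|\to0$, we have $s_k\to0$. In normal coordinates and a radially parallel frame at $x_k$, put
$$Y_k(y)=s_k^{-1}(X_k-\ell_k)(s_ky).$$
On the unit ball $Y_k$ is at distance at least $1/2$ from the affine maps. Comparing best approximations at the scales $2^js_k$ gives
$$|Y_k(y)|\leq C(1+|y|)\log(2+|y|)\qquad(|y|\leq s_0/s_k).$$
We have $s_k|A_{t_k}\ell_k|\leq Cs_k\log(1/s_k)\to0$ and $Z_k\to0$. So the rescaled operator applied to $Y_k$ tends to zero in distributions, by the second term in $\|\cdot\|_*$. Let $q=\lim r_k/s_k\in[0,1]$.

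Suppose $q=0$. A field which is affine at a nearby point and has $C^2$ norm $O(\log(1/s))$ is, on a ball of radius $s$, within $O(s)$ of an affine map in our coordinates. So on compact sets $Y_k$ is within $O(s)$ of an affine map on each ball of radius $s\in[r_k/s_k,1]$. As in \eqref{mod}, it follows that $Y_k\to Y$ locally uniformly. By \eqref{lame}, $Y$ solves the Euclidean system ${\mathcal L}Y=0$.

Suppose $q>0$. By the first term in $\|\cdot\|_*$, the rescaled operator applied to $Y_k$ tends to zero locally uniformly. This says that $Y_k$ is, up to $o(1)$, the convolution of $Y_k$ with a fixed compactly supported $L^1$ kernel. Here we used that the spherical mean of $\tau\otimes\tau$ is invertible. So again $Y_k\to Y$ locally uniformly, and
$$\int_{q/2\leq|z|\leq q}|z|^{-3}(z\otimes z)\big(Y(y+z)-Y(y)\big)\,dz=0.$$
The symbol of this equation is $-\int(1-\cos\la z,\zeta\ra)|z|^{-3}z\otimes z\,dz$.

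In both cases the symbol is smooth and invertible for $\zeta\neq0$. Hence the Fourier transform of $Y$ is supported at the origin, and $Y$ is a polynomial. By its growth it is affine, which is a contradiction.
\end{proof}

\subsection{The discrete operator}

By G. Gigante and P. Leopardi \cite{GL}, for every large integer $J$ the manifold $M$ has a partition into $J$ measurable cells of equal volume and diameter at most $CJ^{-1/n}$. Let $\rho=\lambda^3$. Choose $J$ so that the cells have volume $\alpha^n$, with $\alpha=(1+o(1))r/\rho$.

Pick one point $v$ in each cell, and call the cell $M_v$. These points are the {\it vertices} of the net. The geodesic from $v$ to $w$ is an {\it edge}, and we write $v\sim w$, if $d_{vw}=d(v,w)\in[r/2,r]$. The net is connected, and every vertex has degree comparable to $\rho^n$.

A {\it vertex field} $X=(X_v)$, $X_v\in T_vM$, is extended to $M$ by $X(x)=PX_v$ on $M_v$. This defines its norms. Let ${\mathcal X}$ be the space of vertex fields whose extension is orthogonal to $\cK$, and let
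$$(\bA_tX)_v=\alpha^nr^{-n-1}\sum_{w\sim v}\Pi_t(\tau_{vw})\frac{PX_w-X_v}{d_{vw}} .$$
Lemma \ref{flux} applies to vectors $E_{vw}\in T_vM$, by setting $E(x,y)=PE_{vw}$ on $M_v\times M_w$. Then $G$ is the vertex field $\alpha^nr^{-n-1}\sum_wE_{vw}$.

\begin{Proposition}\label{disc}
For small $t\geq0$ and every vertex field $G$ there are unique $X\in{\mathcal X}$ and $Z\in\cK$ with $(\bA_tX)_v-Z(v)=G_v$ for all $v$. They satisfy $\|X\|_\#+\sup|Z|\leq C\|G\|_*$.
\end{Proposition}

\begin{proof}
Both $\bA_tX$ and $A_tX$ have the form $r^{-n-1}\int E\,dy$, and by \eqref{mod} both integrands are $O(\lambda\|X\|_\#)$. Fix $x\in M_v$. The conditions $v\sim w$ and $d(x,y)\in[r/2,r]$, where $y\in M_w$, agree except on a set of $y$ of volume $O(r^n/\rho)$. Off this set the integrands differ by $O(\lambda\|X\|_\#/\rho)$. The integrand of $A_t$ is antisymmetric, and that of $\bA_t$ is antisymmetric up to $O(\alpha r\lambda\|X\|_\#)$. Lemma \ref{flux} gives
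$$\|\bA_tX-A_tX\|_*\leq C\lambda\rho^{-1}\|X\|_\#=o(1)\|X\|_\# .$$
Also $Z$ differs from the extension of $(Z(v))$ by $O(\alpha\sup|Z|)$. The estimate now follows from Lemma \ref{cont}. In particular $(X,Z)\mapsto G$ is injective. The dimension of ${\mathcal X}\times\cK$ is at least $nJ$, so this map is bijective.
\end{proof}

\section{The net and its rings}

Put $B=\rho^{12n+8}$. We first choose the vertices in general position.

\begin{Lemma}\label{generic}
The vertices can be chosen so that two edges with a common endpoint make an angle at least $1/B$, and so that the following are at distance at least $r/B$: two vertices; a vertex and an edge of which it is not an endpoint; two edges without common endpoint.
\end{Lemma}

\begin{proof}
Let $\mu=\rho^{-3n-2}$. We choose the vertices one at a time, using normal coordinates at a point of the cell under consideration. At most $C\rho^n$ earlier vertices lie within distance $10r$. Since $n\geq3$, any three of them lie in a hyperplane. The $\mu r$-neighborhood of a hyperplane covers a fraction at most $C\mu\rho$ of the cell. As $\mu\rho^{3n+1}\to0$, we can choose the new vertex at distance at least $\mu r$ from the affine span of any three or fewer of these earlier vertices.

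On balls of radius $O(r)$, changes of normal coordinates are Euclidean motions and geodesics are straight, up to errors $O(r^3)$. These are negligible because $r=O^*(\e)$. So any $j+1\leq4$ vertices at mutual distance at most $4r$ span a simplex of $j$-volume at least $c(\mu r)^j$. The angles in the statement are then at least $c\mu^2$ and the distances at least $c\mu^3r$. Finally $1/B=\mu^4$.
\end{proof}

\begin{Lemma}\label{weights}
There are weights $\omega_{vw}=\omega_{wv}=1+O(\lambda^{-2})$ on the edges such that $\sum_{w\sim v}\omega_{vw}\tau_{vw}=0$ for every $v$.
\end{Lemma}

\begin{proof}
Let $G_v=\alpha^nr^{-n-1}\sum_{w\sim v}\tau_{vw}$. The corresponding integral over the annulus $r/2\leq d(x,y)\leq r$ is $O(r)$, because the volume density in normal coordinates is $1+O(r^2)$. Comparing the two as in Proposition \ref{disc} gives $\|G\|_*\leq C/\rho$. Solve $\bA_0X-Z=-G$ and put
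$$\omega_{vw}=1+\la\tau_{vw},PX_w-X_v\ra/d_{vw}.$$
By \eqref{mod}, $\omega_{vw}=1+O(\lambda/\rho)$. By construction,
$$\alpha^nr^{-n-1}\sum_{w\sim v}\omega_{vw}\tau_{vw}=Z(v).$$
Take the product with $Z(v)$ and sum over $v$. The tangential component of a Killing field is constant along a geodesic, so the two contributions of each edge cancel. Hence $Z(v)=0$ for all $v$.
\end{proof}

Now fix a vertex $v$ of degree $k$. Identify $T_vM_\e$ with $\re^n$, and let $\tau_j$ and $\omega_j$, $0\leq j<k$, be the unit directions and the weights of the edges at $v$.

\begin{Lemma}\label{ring}
After reordering the edges, there are points $q_i\in\re^n$, $i\in{\mathbb Z}/2k$, with $q_0=0$ and $|q_{i+1}-q_i|=R+O(\log\lambda)$, such that:

{\rm (a)} The force $\bF(q_{i+1}-q_i)+\bF(q_{i-1}-q_i)$ equals $-\omega_j\tau_j$ if $i=2j$, and $0$ if $i$ is odd.

{\rm (b)} The derivative $H_v$ of the forces with $i\neq0$ with respect to $(q_i)_{i\neq0}$ is invertible, and $\|H_v^{-1}\|\leq CkR$ in the maximum norm.

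{\rm (c)} Non-consecutive points $q_i$ are at distance at least $1.9R$. So are any two of the half-lines $\{q_{2j}+s\tau_j:s\geq0\}$. If $s\geq0.99R$ and $i\neq2j$, then $|q_{2j}+s\tau_j-q_i|\geq1.3R$.
\end{Lemma}

\begin{proof}
Choose coordinates in which every $\tau_j$ has a nonzero projection to the plane of $e_1,e_2$. Let $\theta_j\in[0,2\pi)$ be the polar angle of this projection, and order the edges by increasing $\theta_j$. Write $\nu(\theta)=-\sin\theta\,e_1+\cos\theta\,e_2$. The cells of the neighbors of $v$ have equal volume and fill an annulus up to a fraction $O(1/\rho)$. Comparing sums with integrals over sectors, we get, uniformly in $j$,
$$\theta_j=\frac{2\pi j}{k}+o(1),\qquad\frac1k\sum_{i\leq j}\omega_i\tau_i=b\,(e_2-\nu(\theta_j))+o(1),$$
where $b=b(n)>0$. For small $z\in\re^n$ put
$$Q_j=kb(e_2+z)-\sum_{i\leq j}\omega_i\tau_i=kb\,(\nu(\theta_j)+z+o(1)).$$
By Lemma \ref{weights}, $Q_j-Q_{j-1}=-\omega_j\tau_j$ holds cyclically. Let $\zeta_j$ be the vector with $\bF(\zeta_j)=Q_j$. It points along $Q_j$ and has length $R+O(\log\lambda)$.

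The map $z\mapsto(kR)^{-1}\sum_j\zeta_j$ converges uniformly, for small $z$, to the mean over $\theta$ of $(\nu(\theta)+z)/|\nu(\theta)+z|$. This limit vanishes at $z=0$, and its derivative there is the invertible matrix
$$I_0={\rm Id}-\tfrac12(e_1\otimes e_1+e_2\otimes e_2).$$
By degree theory, $\sum_j\zeta_j=0$ for some $z=o(1)$. We set $q_{2j+1}-q_{2j}=q_{2j+2}-q_{2j+1}=\zeta_j$. The polygon closes up and (a) holds. Moreover $\zeta_j=R(\nu(\theta_j)+o(1))$.

For (b), let $D_i=D\bF(q_{i+1}-q_i)$. The equation $H_vy=G$, with $y_0=0$, says that
$$D_i(y_{i+1}-y_i)=Q+\sum_{1\leq i'\leq i}G_{i'}\qquad(0\leq i<2k)$$
for some vector $Q$. This vector is determined by $\sum_i(y_{i+1}-y_i)=0$. Indeed, for $i=2j,2j+1$,
$$D_i^{-1}=\frac{R}{kb}\big({\rm Id}-\nu(\theta_j)\otimes\nu(\theta_j)+o(1)\big),$$
so $\sum_iD_i^{-1}=(2R/b)(I_0+o(1))$. We get $|Q|\leq Ck\max|G_i|$, and (b) follows.

For (c), consider an arc of the polygon with $l$ links, whose angles lie in an interval of length at most $\pi$. Take this interval to be the one between the angles of the two endpoints, and let $\theta$ be its midpoint. The component of the chord along $\nu(\theta)$ is $R\sum(\cos(\theta_j-\theta)+o(1))$, with one term for each link. This is at least $0.96\,lR$ if the interval has length at most $1/2$. Otherwise $l\geq ck$, and it is at least $lR/2$. This proves the first claim.

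If the arc runs from $q_{2i}$ to $q_{2j}$, then $\la\tau_i,\nu(\theta)\ra\leq0\leq\la\tau_j,\nu(\theta)\ra$. So the component along $\nu(\theta)$ also separates the two half-lines by $1.9R$.

Finally, $\la\nu(\theta'),\tau_j\ra$ has the sign of $\sin(\theta_j-\theta')$. Summing along the shorter arc gives $\la q_i-q_{2j},\tau_j\ra\leq o(1)|q_i-q_{2j}|$. Hence
$$|q_{2j}+s\tau_j-q_i|^2\geq(1-o(1))(s^2+R^2),$$
which gives the last claim.
\end{proof}

The number $B$ bounds $\lambda^2$, the diameters of the rings, $\|H_v^{-1}\|$, and the first two derivatives of $\bF$ near the vectors $\zeta_j$. It does not depend on $L$.

\section{Solving the balance equations}

We now fix
$$L=B^9,\qquad D=2L,\qquad\eta=B^{-6}.$$
For an edge $e=vw$ write $d_e=d_{vw}$ and $\omega_e=\omega_{vw}$. Define $s_e=R+O(\lambda^{-2})$ by $F(s_e)=f\omega_e$. Orient each edge and choose, {\it arbitrarily for each edge},
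\begin{equation}\label{choice}
l_e\in\big\{\lfloor d_e/\e s_e\rfloor,\ \lfloor d_e/\e s_e\rfloor+1\big\}.
\end{equation}

Let ${\mathcal C}$ be the compact convex set of triples $(X,y,z)$ with
$$X\in{\mathcal X},\quad\|X\|_\#\leq\eta,\qquad|y_{v,i}|\leq B^{-3},\qquad|z_{e,i}|\leq\e^{\sigma/2}.$$
Here $y_{v,i}\in T_vM_\e$ is indexed by the points of the ring of $v$, with $y_{v,0}=0$, and $z_{e,i}\in\re^n$, $0\leq i\leq l_e$, with $z_{e,0}=z_{e,l_e}=0$. Each triple determines a configuration $\xi$, continuously, as follows.

Put $x_v=\exp_vX_v$ in $(M,g)$, and identify the tangent spaces at $v$ and $x_v$ by $P$. From here on we use the exponential map of $M_\e$. The {\it ring} of $v$ consists of the points $\exp_{x_v}(q_i+y_{v,i})$. Its {\it base point} is $x_v$. An edge $e=vw$ corresponds to one point of even index in the ring of $v$ and to one in the ring of $w$. Divide the geodesic joining these two points into $l_e$ equal parts. Displace the $i$-th division point by $z_{e,i}$, in a parallel frame along the geodesic. The resulting points form the {\it bar} of $e$.

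\begin{Lemma}\label{geom}
The configuration $\xi$ is admissible. Consecutive points of a ring or of a bar are at distance $R+O(\log\lambda)$, and all other pairs are at distance at least $1.25R$.
\end{Lemma}

\begin{proof}
By \eqref{mod} and \eqref{taylor}, the map $v\mapsto x_v$ changes the relative position of two vertices at distance $d\leq s_0$ by $O(\lambda\eta\max\{d,r\})$. It changes any distance by at most $2\eta$. The ends of a bar are within $B+1$ of the base points, in $M_\e$. So the links of the bar of $e=vw$ have
\begin{equation}\label{link}
\text{length }s_e+O(\lambda^2\eta),\qquad\text{direction }\tau_{vw}+O(\lambda\eta).
\end{equation}

We have $\lambda\eta\ll1/B$ and $B\ll L/B$. By Lemma \ref{generic}, the following are at distance at least $L/2B$ in $M_\e$: two rings; a ring and a bar not attached to it; two bars without a common ring.

Within distance $B^3$ of $x_v$, the ring of $v$ and its bars are within $o(1)$ of the model in Lemma \ref{ring}, so part (c) of that lemma applies. At distance at least $B^3/2$ from $x_v$, a point of one of these bars is far from the ring. It is also at distance at least $cB^2$ from the other bars of the ring, because their directions differ by at least $1/2B$. This proves the statements on distances.

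Finally, interpolate $X$ to a continuous field $\hat X$ by a partition of unity subordinate to the balls $B(v,r)$. The map $x\mapsto\exp_x\hat X(x)$ is homotopic to the identity, hence onto. It sends $B(v,r)$ into $B(x_v,2r)$. So every point of $M_\e$ is within $D$ of a base point.
\end{proof}

\begin{Theorem}\label{exist}
For every choice \eqref{choice} there is $(X,y,z)\in{\mathcal C}$ for which all the forces $\f_i$ of Proposition \ref{red} vanish.
\end{Theorem}

\begin{proof}
We construct a continuous map $(X,y,z)\mapsto(X',y',z')$ of ${\mathcal C}$ into itself.

{\it The bars.} Let $\zeta_e$ be the common link vector of the bar of $e$ before the displacements $z_{e,i}$ are made. By Proposition \ref{red}(b), the force at its $i$-th interior point is
$$D\bF(\zeta_e)(z_{e,i+1}-2z_{e,i}+z_{e,i-1})+O^*(\e^\sigma).$$
Call the linear part $H_ez_e$. The eigenvalues of $D\bF(\zeta_e)$ are close to $-1$ and $1/R$, and $l_e=O^*(1)$. So $\|H_e^{-1}\|=O^*(1)$. Let $z_e'$ be $z_e$ minus $H_e^{-1}$ applied to these forces. Then $z'=O^*(\e^\sigma)$, so $|z'|\leq\e^{\sigma/2}$.

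{\it The rings.} By \eqref{link}, the bar of $e=vw$ acts on the ring of $v$ with force $\omega_e\tau_{vw}+O(\lambda^2\eta)$. By Lemma \ref{ring}(a), the forces at the points of this ring other than $x_v$ are
$$H_vy_v+O(B\max|y|^2+\lambda^2\eta)+O^*(\e^\sigma)=H_vy_v+O(B^{-5}).$$
Let $y_v'$ be $y_v$ minus $H_v^{-1}$ applied to these forces. Then $y'=O(B^{-4})$, so $|y'|\leq B^{-3}$.

{\it The vertices.} Let $\xi(v)$ consist of the ring of $v$ and the interior points of the bars oriented away from $v$. These sets partition $\xi$, and each has $O^*(1)$ points. Transport the forces on $\xi(v)$ to $x_v$ and then to $v$. We regard them as vectors of $T_vM$ with the same direction and length, and put
$$G_v=\alpha^nr^{-n-1}\sum_{\xi_i\in\xi(v)}P\f_i .$$
For $w\neq v$ let $E_{vw}$ be the sum, transported in the same way, of the link forces and the $\Phi_{ij}$ with $\xi_i\in\xi(v)$ and $\xi_j\in\xi(w)$. It vanishes if $d_{vw}>10r$. The terms with both points in $\xi(v)$ cancel up to $O^*(\e^{3/2})$. Therefore
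\begin{equation}\label{G}
G_v=\alpha^nr^{-n-1}\sum_wE_{vw}+O^*(\e^{1/2}).
\end{equation}
The $E_{vw}$ are bounded, and the loop through $v,w,x_w,x_v$ spans area $O(r\eta)$. Hence
\begin{equation}\label{anti}
E_{wv}+PE_{vw}=O(r\eta)+O^*(\e^{3/2})=O(r\eta).
\end{equation}

If $vw$ is not an edge, then $E_{vw}=O^*(\e^\sigma)$. If $e=vw$ is an edge, exactly one link joins $\xi(v)$ to $\xi(w)$. Put $X_{vw}=(PX_w-X_v)/d_e$, which is $O(\lambda\eta)$. By \eqref{taylor} and \eqref{choice}, the vector of this link is
$$s_e(\tau_{vw}+X_{vw})+O(\lambda\eta^2+B^2/L)=s_e(\tau_{vw}+X_{vw})+O(\eta).$$
Let $\kappa=-RF'(R)/f=(1+o(1))R$ and $t=1/\kappa$. Since $s_e=R+O(\lambda^{-2})$,
$$\bF(s_e\tau)=\omega_e\tau,\qquad s_eD\bF(s_e\tau)=-\kappa\,\Pi_t(\tau)+O(\lambda^{-1}).$$
The quadratic remainder in the expansion of $\bF$ is $O(\lambda^4\eta^2)=O(\eta)$. Thus
$$E_{vw}=\omega_e\tau_{vw}-\kappa\,\Pi_t(\tau_{vw})X_{vw}+O(\eta).$$
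The two explicit terms are exactly antisymmetric, and the first sums to zero over $w$ by Lemma \ref{weights}. Using \eqref{G} and \eqref{anti}, and applying Lemma \ref{flux} to the remainder, we obtain
$$\|G+\kappa\bA_tX\|_*\leq C\eta .$$
Define $X'\in{\mathcal X}$ and $Z\in\cK$ by $\bA_tX'-Z=\bA_tX+G/\kappa$. Proposition \ref{disc} gives $\|X'\|_\#\leq C\eta/\kappa\leq\eta$.

{\it The fixed point.} By Brouwer's theorem the map has a fixed point. There $y'=y$ and $z'=z$, so all forces vanish except possibly those at the base points. Also $X'=X$, so $G_v=-\kappa Z(v)$. The force at $x_v$ is therefore a nonzero multiple of $PZ(v)$, with a factor independent of $v$. We have $Z(x_v)=PZ(v)+O(\eta\sup|Z|)$, so Proposition \ref{red}(c) gives
$$\frac1J\sum_v|Z(v)|^2\leq o(1)\sup|Z|^2.$$
The left side is a Riemann sum for the mean of $|Z|^2$, and $\cK$ is finite dimensional. So it is at least $c\sup|Z|^2$. Hence $Z=0$ and all forces vanish.
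\end{proof}

\section{Counting the solutions and proof of the theorems}

Let ${\mathcal E}$ be the number of edges of the net. It is comparable to $\rho^nJ$, so
$${\mathcal E}/J\to\infty,\qquad{\mathcal E}\geq c\rho^{2n}r^{-n}\geq4\,\e^{-n}B^{-9n}.$$
Each of the $2^{\mathcal E}$ choices $l=(l_e)$ gives a configuration $\xi$ and a solution $u$ of \eqref{eq}. By Lemma \ref{geom}, the abstract graph $\Gamma(l)$ of linked pairs in $\xi$ depends only on $l$.

\begin{Lemma}\label{types}
The graphs $\Gamma(l)$ have at least $2^{{\mathcal E}/2}$ isomorphism types.
\end{Lemma}

\begin{proof}
Suppressing the vertices of degree two gives a connected cubic graph $\Gamma_0$, independent of $l$, with $2{\mathcal E}$ vertices. Its ring edges come from paths of length $2$ and its other edges from paths of length $l_e>2$. An isomorphism $\Gamma(l)\to\Gamma(l')$ induces an automorphism of $\Gamma_0$ which takes rings to rings. This automorphism and $l$ determine $l'$.

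There are at most $2{\mathcal E}\,2^J$ such automorphisms. The image of one vertex can be chosen in $2{\mathcal E}$ ways. Once the image of a vertex of a ring is known, there are at most two possibilities on that ring, and each determines the image of a vertex in every adjacent ring. So there are at least $2^{{\mathcal E}-J}/2{\mathcal E}\geq2^{{\mathcal E}/2}$ types.
\end{proof}

We keep one solution for each type. This gives a family of at least $\exp(\e^{-n}B^{-9n})$ solutions, and $B^{9n}=|\log\e|^{C(n)}$. By Proposition \ref{red}(a), each of them satisfies
\begin{equation}\label{shape}
u=U(d(\cdot,\xi))+o(1)\quad\text{uniformly on }M_\e.
\end{equation}

\begin{proof}[Proof of Theorem \ref{pde}]
Let $\theta_0=U(0)/2$. Suppose that $\|u-u'\circ\psi\|_\infty<\theta_0$ for two members of the family, with configurations $\xi$ and $\xi'$. By \eqref{shape}, each point of $\psi(\xi)$ is within bounded distance of a unique point of $\xi'$, and conversely. This bijection changes distances by $O(1)$. By Lemma \ref{geom} it is an isomorphism of the graphs, so $u=u'$. This proves (i).

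All solutions of \eqref{eq} are bounded independently of $\e$. Otherwise, rescaling at maximum points gives a positive solution of $-\Delta v=v^{p-1}$ on $\re^n$, and there is none for $2<p<p_n$ by B. Gidas and J. Spruck \cite{GS}. Elliptic estimates then give $|\nabla u|\leq C$ on $M_\e$. Take a $(\theta/4C)$-dense subset of $M_\e$ with $O_\theta(\e^{-n})$ points, and record the values of a solution at these points with precision $\theta/4$. Solutions at distance at least $\theta$ have different records, and there are at most $\exp(C_\theta\e^{-n})$ records. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $p=p_{m+n}$ and $V={\bf s}_g/a_{m+n}$, and let $\bar g=\e^{-2}g+h$, which is a multiple of $g+\delta h$. For $u$ in our family, the metrics $u^{p-2}\bar g$ all have scalar curvature $a_{m+n}$. It is therefore enough to show that they are not isometric.

The norm of the Weyl tensor of $\bar g$ at $(x,y)\in M\times N$ is $w=w_0(y)+O(\e^2)$, where $w_0$ is that norm for $\re^n\times(N,h)$. On a plane tangent to $\re^n$, the Weyl curvature of this product is a nonzero multiple of ${\bf s}_h$. So $w_1=\min w_0>0$. The metric $\hat g=w\bar g$ is conformally invariant. Its distance function satisfies
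$$\hat d\big((x,y),(x',y')\big)=\sqrt{w_1}\,(1+O(\e^2))\,d_{M_\e}(x,x')+O(1).$$
The lower bound is immediate, and the upper bound follows by moving in a slice where $w_0=w_1$.

An isometry $\psi$ from $u^{p-2}\bar g$ to $(u')^{p-2}\bar g$ preserves $\hat g$. It also preserves the norm of the Weyl tensor, so $u^{2-p}w=((u')^{2-p}w)\circ\psi$. In particular $(u'\circ\psi)/u$ is bounded below by a positive constant. Fix $y_0\in N$. By \eqref{shape}, the $M$-component of $\psi(\xi_i,y_0)$ is within bounded distance of a unique point $\xi'_{\pi(i)}$.

By the formula for $\hat d$, the map $\pi$ changes a distance $d$ in $M_\e$ by $O(1+\e^2d)$. So it is injective, and by Lemma \ref{geom} it takes linked pairs to linked pairs and unlinked pairs to unlinked pairs. The same argument for $\psi^{-1}$ shows that $\xi$ and $\xi'$ have the same number of points. Hence $\pi$ is an isomorphism of the graphs, and $u=u'$. Since $\delta$ is a fixed multiple of $\e^2$, the theorem follows after increasing $C(n)$.
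\end{proof}

\end{document}
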